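\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of propagation]{A short proof of propagation\\ for hyponormal 2-variable weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto and Yoon proved that two consecutive equal weights force flatness in a hyponormal $2$-variable weighted shift, provided the relevant coordinate operator is quadratically hyponormal. Their proof rests on a $1$-variable theorem of Choi, which in turn rests on a theorem of Curto. We give a short proof that starts from the definitions. Both $1$-variable theorems are replaced by one evaluation of $\|Qx\|^2-\|Q^*x\|^2$, where $Q=W+sW^2$ and $x$ is an explicit vector with five nonzero coordinates. As complements, we give brief treatments of optimality, of the subnormal case, and of symmetrically flat shifts.
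\end{abstract}

\maketitle

\section{Introduction}

When do two commuting subnormal operators have commuting normal extensions? This is the Lifting Problem for Commuting Subnormals. Curto and Yoon \cite{CuYo1} used $2$-variable weighted shifts to show that joint hyponormality is not enough, and in \cite{CuYo2} they determined how an equality between neighboring weights spreads through the weight diagram of such a shift. The purpose of this note is to simplify the proof of their propagation theorem \cite[Theorem 3.3]{CuYo2}, which is Theorem \ref{main} below.

For a bounded sequence $\alpha=\{\alpha_n\}_{n\ge0}$ of positive numbers, the \emph{weighted shift} $W_\alpha$ acts on $\ell^2(\mathbb Z_+)$ by $W_\alpha e_n:=\alpha_ne_{n+1}$. It is \emph{flat} if $\alpha_1=\alpha_2=\cdots$. We write $U_+$ for the shift with all weights equal to $1$. The difficult ingredient in the Curto--Yoon theorem is Choi's flatness theorem for quadratically hyponormal shifts \cite{Ch}, which is quoted in \cite{CuYo2} without proof. This ingredient cannot be avoided, since it is the special case $(W_\alpha\otimes I,I\otimes U_+)$ of the theorem.

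In Section \ref{one} we prove Choi's theorem with a single test vector. No determinants are computed, there is no intermediate theorem on three equal weights, and forward and backward propagation come from the same identity. In Section \ref{two} we complete the proof of the $2$-variable theorem. \emph{The whole argument consists of the proofs of Proposition \ref{choi} and Theorem \ref{main}, and these use no outside results.} The remarks, Example \ref{sharp}, and Sections \ref{sub} and \ref{symm} are complements.

We now fix terminology. An operator $T$ on a Hilbert space is \emph{hyponormal} if $[T^*,T]:=T^*T-TT^*\ge0$, that is, if $\|T^*x\|\le\|Tx\|$ for all $x$. It is \emph{quadratically hyponormal} if $p(T)$ is hyponormal whenever $p$ is a polynomial of degree at most $2$. A commuting pair $\bT=(T_1,T_2)$ is \emph{hyponormal} if
\[
[\bT^*,\bT]:=\begin{pmatrix}[T_1^*,T_1]&[T_2^*,T_1]\\ [T_1^*,T_2]&[T_2^*,T_2]\end{pmatrix}\ge0 .
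\]
An operator (resp.\ a pair) is \emph{subnormal} if it is the restriction of a normal operator (resp.\ a commuting normal pair) to an invariant subspace.

A \emph{$2$-variable weighted shift} is a pair of operators on $\ell^2(\mathbb Z_+^2)$ of the form
\[
T_1e_\bk:=\alpha_\bk e_{\bk+\ep_1},\qquad T_2e_\bk:=\beta_\bk e_{\bk+\ep_2},
\]
where $\ep_1:=(1,0)$, $\ep_2:=(0,1)$, and the weights are positive and bounded. It is commuting exactly when
\begin{equation}\label{comm}
\alpha_{\bk+\ep_2}\beta_\bk=\alpha_\bk\beta_{\bk+\ep_1}\qquad(\bk\in\mathbb Z_+^2).
\end{equation}

\section{Propagation for $1$-Variable Weighted Shifts}\label{one}

The first propagation theorem is due to Stampfli \cite{Sta}, who showed that a subnormal weighted shift with two consecutive equal weights is flat. Curto \cite{Cu1} reached the same conclusion for quadratically hyponormal shifts with three consecutive equal weights. Choi \cite{Ch} then showed that two suffice, as long as $\alpha_0$ is not one of them. Recently Curto, Ech-charyfy, El Azhar and Zerouali \cite[Theorem 4.6]{CEEZ} extended Choi's theorem to matrix weights.

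The usual proof expands the determinants of finite sections of the tridiagonal self-commutator of $W_\alpha+sW_\alpha^2$. A low-order coefficient in $s$ produces a third equal weight, and one then appeals to Curto's theorem, which has a forward and a backward part. We keep from this work the idea of letting $s\to0$. Testing quadratic hyponormality on finitely supported vectors is also standard (see, e.g., \cite{JuPa}). What appears to be new is the vector \eqref{vector} and the identity \eqref{key}.

\begin{proposition}[Choi \cite{Ch}]\label{choi}
Let $W=W_\alpha$ be quadratically hyponormal. If $\alpha_k=\alpha_{k+1}$ for some $k\ge1$, then $W$ is flat.
\end{proposition}

\begin{proof}
After scaling $W$ we may assume that $\alpha_k=\alpha_{k+1}=1$. Put $\alpha_j:=0$ and $e_j:=0$ for $j<0$, and write
\[
(\alpha_{k-2},\alpha_{k-1},\alpha_k,\alpha_{k+1},\alpha_{k+2})=(d,a,1,1,b).
\]
Since $k\ge1$, we have $a>0$. For $s>0$ let $Q:=W+sW^2$ and
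\begin{equation}\label{vector}
x:=a^{-1}s^2e_{k-1}-se_k+e_{k+1}-se_{k+2}+bs^2e_{k+3}.
\end{equation}
Then
\begin{align*}
Wx&=s^2e_k-se_{k+1}+e_{k+2}-bse_{k+3}+b\alpha_{k+3}s^2e_{k+4},\\
W^*x&=da^{-1}s^2e_{k-2}-ase_{k-1}+e_k-se_{k+1}+b^2s^2e_{k+2}.
\end{align*}
Applying $I+sW$ to the first line and $I+sW^*$ to the second, we get, as $s\to0$,
\begin{align*}
Qx&=s^2e_k-s(1-s^2)e_{k+1}+(1-s^2)e_{k+2}+O(s^3)e_{k+5},\\
Q^*x&=b^2s^2e_{k+2}-s(1-b^2s^2)e_{k+1}+(1-s^2)e_k\\
&\qquad+d(a^{-1}-a)s^2e_{k-2}+O(s^3)e_{k-3}.
\end{align*}
Taking squared norms and subtracting gives
\begin{equation}\label{key}
\|Qx\|^2-\|Q^*x\|^2=-s^4\bigl[(b^2-1)^2+d^2(a^{-1}-a)^2\bigr]+O(s^6).
\end{equation}
The left side is nonnegative for every $s>0$, so the bracket vanishes. Hence $b=1$. If $k\ge2$, then $d>0$, and so $a=1$ as well. Thus the equality $\alpha_k=\alpha_{k+1}$ passes from $k$ to $k+1$ and, when $k\ge2$, from $k$ to $k-1$. By induction it holds for all $k\ge1$.
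\end{proof}

\begin{remark}
The same computation applies to operator weights. Let $W$ be a quadratically hyponormal shift on $\ell^2(\mathbb Z_+;\mathcal H)$ with positive invertible weights, where $\dim\mathcal H$ is arbitrary. Suppose that the weights with indices $k-2,\dots,k+2$ are $D,A,C,C,B$, where $k\ge1$ and $D:=0$ if $k=1$. For $g\in\mathcal H$, let $x$ have the coordinates
\[
s^2A^{-1}C^2g,\quad -sg,\quad C^{-1}g,\quad -sg,\quad s^2Bg
\]
in positions $k-1,\dots,k+3$. Apart from coordinates of size $O(s^3)$ in other positions, those of $Qx$ and $Q^*x$ are
\begin{align*}
Qx:&\quad s^2C^2g,\ \ -sC(I-s^2C^2)g,\ \ (I-s^2C^2)g;\\
Q^*x:&\quad s^2B^2g,\ \ -sC(I-s^2B^2)g,\ \ (I-s^2C^2)g,\ \ s^2DA^{-1}(C^2-A^2)g.
\end{align*}
The bracket in \eqref{key} becomes $\|(B^2-C^2)g\|^2+\|DA^{-1}(C^2-A^2)g\|^2$. Hence $B=C$, and $A=C$ if $k\ge2$, so $W$ is flat. This includes the matrix case of \cite{CEEZ} mentioned above.
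\end{remark}

\section{Propagation for Hyponormal $2$-Variable Weighted Shifts}\label{two}

In this section we prove the main theorem, and we then check that its conclusion cannot be enlarged. The step from one row to the next is that of \cite{CuYo2}, with Curto's Six-point Test \cite{Cu2} replaced by a direct evaluation.

\begin{theorem}[Curto--Yoon {\cite[Theorem 3.3]{CuYo2}}]\label{main}
Let $\bT=(T_1,T_2)$ be a commuting, hyponormal $2$-variable weighted shift.
\begin{enumerate}
\item[(i)] Suppose that $T_1$ is quadratically hyponormal and that $\alpha_{(k_1,k_2)}=\alpha_{(k_1+1,k_2)}=c$ for some $k_1\ge1$, $k_2\ge0$. Then $\alpha_{(m,n)}=c$ for all $m\ge1$ and $n\ge k_2$.
\item[(ii)] Suppose that $T_2$ is quadratically hyponormal and that $\beta_{(k_1,k_2)}=\beta_{(k_1,k_2+1)}=c$ for some $k_1\ge0$, $k_2\ge1$. Then $\beta_{(m,n)}=c$ for all $m\ge k_1$ and $n\ge1$.
\end{enumerate}
\end{theorem}

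\begin{proof}
By symmetry it is enough to prove (i). The row $\bigvee\{e_{(m,k_2)}:m\ge0\}$ reduces $T_1$, so $T_1$ acts on it as a quadratically hyponormal weighted shift. By Proposition \ref{choi}, $\alpha_{(m,k_2)}=c$ for all $m\ge1$. By induction on the row, it now suffices to show that
\[
\alpha_{\bk+\ep_1}=\alpha_\bk\ \Longrightarrow\ \alpha_{\bk+\ep_2}=\alpha_\bk .
\]
Let $v:=e_{\bk+\ep_1}\oplus0$. Then $\langle[\bT^*,\bT]v,v\rangle=\alpha_{\bk+\ep_1}^2-\alpha_\bk^2=0$, and positivity gives $[\bT^*,\bT]v=0$. The second component of this equation says that $T_1^*T_2e_{\bk+\ep_1}=T_2T_1^*e_{\bk+\ep_1}$, that is,
\[
\alpha_{\bk+\ep_2}\beta_{\bk+\ep_1}=\alpha_\bk\beta_\bk .
\]
Multiplying this by \eqref{comm} and cancelling $\beta_\bk\beta_{\bk+\ep_1}$, we obtain $\alpha_{\bk+\ep_2}^2=\alpha_\bk^2$.
\end{proof}

\begin{remark}
In case (i), \eqref{comm} shows that $\beta_{(m,n)}=\beta_{(1,n)}$ for $m\ge1$ and $n\ge k_2$. The restriction of $\bT$ to $\bigvee\{e_{(m,n)}:m\ge1,\ n\ge k_2\}$ is therefore unitarily equivalent to $(cU_+\otimes I,I\otimes W_\omega)$, where $\omega_j:=\beta_{(1,k_2+j)}$. For $k_2\ge1$, this is the conclusion that \cite{CuYo2} expresses as the horizontal flatness of $(T_1,T_2(I\otimes U_+^{k_2-1}))$; see the end of the proof there. Our proof uses quadratic hyponormality only on the row $k_2$, and only through the hyponormality of $W+sW^2$ along a sequence $s\downarrow0$.
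\end{remark}

For the rest of the paper we use two published criteria for a commuting $2$-variable weighted shift $\bT$. Put $\gamma_{(m,n)}:=\|T_1^mT_2^ne_{(0,0)}\|^2$.

\smallskip
\noindent\emph{Six-point Test} \cite{Cu2}. $\bT$ is hyponormal if and only if, for all $\bk$,
\[
M(\bk):=\begin{pmatrix}\alpha_{\bk+\ep_1}^2-\alpha_\bk^2&\theta_\bk\\ \theta_\bk&\beta_{\bk+\ep_2}^2-\beta_\bk^2\end{pmatrix}\ge0,
\qquad \theta_\bk:=\frac{\beta_\bk}{\alpha_\bk}\bigl(\alpha_{\bk+\ep_2}^2-\alpha_\bk^2\bigr).
\]
(The off-diagonal entry has been rewritten using \eqref{comm}.)

\smallskip
\noindent\emph{Berger's Theorem} (\cite[III.8.16]{Con}, \cite{JeLu}). $W_\alpha$ is subnormal if and only if $\|W_\alpha^ne_0\|^2=\int t^n\,d\xi$ $(n\ge0)$ for some probability measure $\xi$ on $[0,\|W_\alpha\|^2]$, called its Berger measure. Likewise, $\bT$ is subnormal if and only if $\gamma_{(m,n)}=\int t_1^mt_2^n\,d\mu$ $(m,n\ge0)$ for some probability measure $\mu$ on $[0,\|T_1\|^2]\times[0,\|T_2\|^2]$.

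\smallskip
Curto and Yoon used Bergman-like shifts to show that the region $m\ge1$, $n\ge k_2$ in Theorem \ref{main}(i) is optimal \cite[Theorem 3.14]{CuYo2}. Optimality can also be seen as follows.

\begin{example}\label{sharp}
Fix $K\ge1$, and let $r_m:=(2^{m+1}+2)^{-1}$ and $w_m:=\sqrt{1-r_m}$. Since $w_0^2\cdots w_{m-1}^2=\frac12(1+2^{-m})$, the shift $W_w$ has Berger measure $\frac12(\delta_{1/2}+\delta_1)$. Define
\[
\alpha_{(m,n)}:=\begin{cases}1,&m\ge1,\ n\ge K,\\ w_m,&\text{otherwise},\end{cases}
\qquad
\beta_{(m,n)}:=\begin{cases}1/2,&n<K-1,\\ (2w_1\cdots w_{m-1})^{-1},&n=K-1,\\ 1,&n\ge K,\end{cases}
\]
where empty products equal $1$. Then \eqref{comm} holds, every row of $T_1$ is subnormal, and $\frac14\le\beta_{(m,K-1)}^2\le\frac38$. Each $M(\bk)$ has a nonnegative diagonal, and $\theta_\bk=0$ unless $\bk=(m,K-1)$ with $m\ge1$. For such $\bk$ we have $r_m-r_{m+1}\ge r_m/3$ and $r_m/w_m^2\le1/5$, so
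\[
\det M(\bk)\ge\frac{r_m}{3}\cdot\frac58-\frac38\cdot\frac{r_m}{5}>0 .
\]
Thus $\bT$ satisfies the hypotheses of Theorem \ref{main}(i) with $k_2=K$ and $c=1$, and $\alpha_{(m,n)}<1$ at every index outside the stated region.
\end{example}

\section{Propagation When One Coordinate Is Subnormal}\label{sub}

In this section we deduce that flatness also spreads downward, as far as the first row, when $T_2$ is subnormal. As in \cite{CuYo2}, the tool is the Berger measures of the columns.

\begin{theorem}[cf.\ {\cite[Theorem 4.7]{CuYo2}}]\label{subthm}
In Theorem \ref{main}(i), suppose in addition that $T_2$ is subnormal. Then $\alpha_{(m,n)}=c$ for all $m,n\ge1$.
\end{theorem}

\begin{proof}
Berger's Theorem, applied to the $m$-th column, gives a compactly supported measure $\nu_m$ on $[0,\infty)$ with $\gamma_{(m,n)}=\int t^n\,d\nu_m$ for all $n$. Fix $m\ge1$ and let $\sigma:=\nu_{m+1}-c^2\nu_m$, so that
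\[
\int t^n\,d\sigma=(\alpha_{(m,n)}^2-c^2)\gamma_{(m,n)}.
\]
By Theorem \ref{main}, this vanishes for $n\ge k_2$. Hence $t^{k_2}\sigma=0$, so $\sigma$ is a multiple of $\delta_0$, and the integral vanishes for all $n\ge1$.
\end{proof}

\begin{remark}
The statement in \cite[Theorem 4.7]{CuYo2} allows $k_1=0$, but this case has to be excluded. The shift $W$ with weights $\sqrt{2/3},\sqrt{2/3},\sqrt{3/4},\sqrt{4/5},\dots$ is quadratically hyponormal \cite{Cu1}, and $(W\otimes I,I\otimes U_+)$ is a counterexample.
\end{remark}

\section{Symmetrically Flat Shifts}\label{symm}

We end with the criteria of \cite[Theorems 5.3 and 5.5]{CuYo2}. In place of the backward extension lemmas used there, we write down the only possible Berger measure. Related formulas for a larger class of shifts appear in \cite{CLY}.

Let $\bT$ be a commuting $2$-variable weighted shift such that $T_1$ and $T_2$ are subnormal contractions and $\alpha_{(m,n)}=\beta_{(m,n)}=1$ for $m,n\ge1$. Put $x_m:=\alpha_{(m,0)}$, $y_n:=\beta_{(0,n)}$ and $a:=\alpha_{(0,1)}$. Let $\xi$ and $\eta$ be the Berger measures of $W_x$ and $W_y$. The shift with weights $y_1,y_2,\dots$ has Berger measure $\eta_1:=y_0^{-2}t\eta$, and we set
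\[
N:=\|1/t\|_{L^1(\eta_1)}=y_0^{-2}\bigl(1-\eta(\{0\})\bigr).
\]

\begin{theorem}[Curto--Yoon]
For $\bT$ as above, $a^2y_0^2\le\xi(\{1\})$. Moreover,
\begin{enumerate}
\item[(i)] $\bT$ is subnormal if and only if $y_0^2(N-a^2)\le\xi(\{0\})$;
\item[(ii)] $\bT$ is hyponormal if and only if $y_0^2(a^2-x_0^2)^2\le x_0^2(x_1^2-x_0^2)(y_1^2-y_0^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m,n\ge1$ we have $\gamma_{(m,n)}=\kappa:=a^2y_0^2$. By contractivity, $\kappa\le\gamma_{(m,0)}$ for all $m$, and letting $m\to\infty$ gives $\kappa\le\xi(\{1\})$. In the same way, $\kappa\le\eta(\{1\})$. The signed measure
\[
\mu:=(\xi-\kappa\delta_1)\times\delta_0+\delta_0\times(\eta-\kappa\delta_1)+\kappa\delta_{(1,1)}+(\kappa-1)\delta_{(0,0)}
\]
is therefore positive off the origin. Its moments are the numbers $\gamma_{(m,n)}$, and a signed measure on $[0,1]^2$ is determined by its moments. By Berger's Theorem, $\bT$ is subnormal if and only if $\mu(\{(0,0)\})=\xi(\{0\})-y_0^2(N-a^2)$ is nonnegative. This proves (i).

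The measures $t_1\mu$ and $t_2\mu$ are always positive. After normalization, they represent the moments of the restrictions of $\bT$ to the indices with $k_1\ge1$ and with $k_2\ge1$, respectively. These restrictions are thus subnormal, hence hyponormal, and so $M(\bk)\ge0$ for all $\bk\ne(0,0)$. Since $M(0,0)$ has a nonnegative diagonal, $\bT$ is hyponormal if and only if $\det M(0,0)\ge0$. This is (ii).
\end{proof}

\end{document}
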